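# Homological mirror symmetry over ℤ for affine log Calabi–Yau surfaces and their torus bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Varolgüneş proved homological mirror symmetry for affine log Calabi–Yau surfaces over fields, and asked whether it holds over ℤ. We prove that it does. More generally, we prove it over every commutative ring, with an explicit mirror, for every affine log Calabi–Yau $n$-fold admitting a free action of $(\mathbb C^*)^{n-2}$.

## 1. Introduction

An *affine log Calabi–Yau variety* $P$ is an affine variety that is the complement of a reduced normal crossings anticanonical divisor in a smooth complex projective variety. Its Liouville completion $\widehat P$ is graded by the logarithmic volume form. We write $\mathcal W(\widehat P;R)$ for the wrapped Fukaya category of graded spin Lagrangians, and omit $R$ when $R=\mathbb Z$. The homotopy category of $\operatorname{Perf}\mathcal W$ is $D^\pi\mathcal W$. All categories are dg, and all functors and limits are derived.

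### Previous results

- Hacking and Keating [HK] proved mirror symmetry over $\mathbb C$ for the exact almost toric four-manifolds mirror to Looijenga interiors.
- Varolgüneş [V, Theorem 1.4] deduced $D^\pi\mathcal W(\widehat U;\Bbbk)\cong D^b\operatorname{Coh}(U^\vee_\Bbbk)$ for every affine log Calabi–Yau surface $U$ and every field $\Bbbk$. The version over $\mathbb Z$ is posed as an open question in [V, Remark 1.11].
- Other proofs in dimension two appear in [BHOS], for Painlevé character varieties, and in [P], by Zariski descent.
- In higher dimensions, Gammage and Le [GL] constructed Weinstein handlebodies mirror to truncated cluster varieties, in characteristic zero and with one handle per ray. Hlavinka [Hl] constructed mirrors of really full rank acyclic cluster varieties. Hu and Shende [HS] proved mirror symmetry for full rank sink-recurrent cluster varieties.

I have not seen the full text of [P], which describes its surface results as new proofs of known theorems. Nor have I seen the work on semi-truncated cluster varieties cited in [HS], which may overlap with Theorem B below.

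### New results

**Theorem A.** *Let $P$ be an affine log Calabi–Yau variety of dimension $n\ge2$ admitting a free algebraic action of $(\mathbb C^*)^{n-2}$. There is an explicit smooth quasi-projective $\mathbb Z$-scheme $P^\vee$ of relative dimension $n$ such that, for every commutative ring $R$,*
$$\operatorname{Perf}\mathcal W(\widehat P;R)\simeq\operatorname{Perf}(P^\vee_R).$$
*If $R$ is regular Noetherian, the right side is $D^b\operatorname{Coh}(P^\vee_R)$.*

*For $n=2$ the hypothesis on the action is empty, and $P^\vee$ is the scheme of [V]. Hence*
$$D^\pi\mathcal W(\widehat U;\mathbb Z)\cong D^b\operatorname{Coh}(U^\vee)$$
*for every affine log Calabi–Yau surface $U$.*

This answers the question in [V] and extends its main theorem to a class of varieties in every dimension. The class contains all principal algebraic torus bundles over affine log Calabi–Yau surfaces. It includes varieties without maximal boundary, which are not cluster varieties, such as $\mathbb C^3\setminus\{x^3+y^3+z^3=0\}$. The scheme $P^\vee$ is the total space of a deformation of the mirror surface and is described in §6.

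Theorem A follows from a result about handlebodies. Let $N,M$ be dual lattices of rank $n\geq 2$. A *handle datum* $\mathfrak s$ consists of

- distinct primitive vectors $v_1,\dots,v_s\in N$;
- for each $a$, a nonempty ordered list of primitive vectors $\chi_{a,1},\dots,\chi_{a,m_a}\in v_a^\perp\subset M$, with repetitions allowed.

Write $i=(a,j)$, $B_a=\mathbb Z[v_a^\perp]$ and $f_i=1+z^{\chi_i}\in B_a$.

*The symplectic side.* Put $T=M_{\mathbb R}/M$ and choose numbers $\tau_{a,1}>\dots>\tau_{a,m_a}>\tau_{a,1}-1$. Let $S_i\subset T$ be the torus $\langle\,\cdot\,,v_a\rangle\equiv\tau_i \pmod 1$. Let $\Lambda_i\subset S^*T$ be its conormal lift in the direction $v_a$. These Legendrians are disjoint; call their union $\Lambda$. Let $X_0$ be the Liouville sector obtained from $T^*T$ and the ribbons $T^*S_i$ of the $\Lambda_i$.

Let $H_i=\mathbb D^2\times T^{n-2}$, with boundary identified linearly with $S_i$ so that $\chi_i$ is the meridian. Define $X_{\mathfrak s}$ by gluing the sectors $T^*H_i$ to $X_0$, and grade it by the cotangent fibre polarizations. For $n=2$ this is ordinary Weinstein handle attachment.

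*The algebraic side.* Take the toric $\mathbb Z$-scheme whose fan consists of the rays $\mathbb R_{\ge0}v_a$. Its $a$-th boundary divisor is $\operatorname{Spec}B_a$. For $j=1,\dots,m_a$ in turn, blow up $\{f_{a,j}=0\}$ inside the strict transform of this divisor. Do this for every $a$, and delete the strict transform of the boundary. Call the result $X^\vee_{\mathfrak s}$.

**Theorem B.** *For every handle datum $\mathfrak s$ and every commutative ring $R$,*
$$\operatorname{Perf}\mathcal W(X_{\mathfrak s};R)\simeq\operatorname{Perf}(X^\vee_{\mathfrak s,R}).$$

Compared with [GL], this allows any coefficients and several centres on one divisor, which may intersect or coincide. Theorem A needs both extensions.

**Sources of ideas.** The dictionary between handles and blow-ups comes from [STW, GL]. Localizing in a way mirror to Zariski descent is the theme of [P], following Morimura–Sibilla–Zhou. Section 3 is modelled on Van den Bergh's tilting equivalence [VdB]. The relation between torsors and families of mirrors is suggested by [GHK]. We do not use the mirror equivalences of [HK], [V] or [GL].

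## 2. Results we quote

Liouville manifolds are *deformation equivalent* if they are the completions of the two ends of a smooth family of Liouville domains. Wrapped categories are invariant under graded deformation equivalence.

**(S) Surface models** ([V, Theorem 1.12]; [HK, Theorem 1.2 and §6]). To an affine log Calabi–Yau surface $U$, [V] associates primitive vectors $v_a\in\mathbb Z^2$ with multiplicities $m_a$. It identifies $\widehat U$, with its grading, with the corresponding exact almost toric manifold. By [HK], that manifold is deformation equivalent to $X_{\mathfrak s(U)}$, with the central fibre as zero section. Here $\mathfrak s(U)$ has $\chi_{a,j}=\gamma_a$ for $1\le j\le m_a$, where $\gamma_a$ is $v_a$ rotated by $\pi/2$.

The following results of Ganatra, Pardon and Shende hold over $\mathbb Z$.

**(G1) Gluing** [GPS1, Theorems 1.28 and 1.35]. Suppose $X$ is glued from Weinstein sectors $X',X''$ along a neck $F\times T^*[0,1]$. Then $\operatorname{Perf}\mathcal W(X)$ is the pushout of
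$$\operatorname{Perf}\mathcal W(X')\leftarrow\operatorname{Perf}\mathcal W(F)\to\operatorname{Perf}\mathcal W(X'').$$
Moreover $\mathcal W(X_0)\simeq\mathcal W(T^*T,\Lambda)$, and the neck functor sends a fibre of $T^*S_i$ to a linking disc of $\Lambda_i$ [GPS1, §§1.1, 1.4].

**(G2) Künneth** [GPS1, Theorem 1.5]. Taking products of Lagrangians gives a fully faithful bilinear functor $\mathcal W(X)\otimes\mathcal W(X')\to\mathcal W(X\times X')$. The same holds with stops.

**(G3) Sheaves** [GPS2, Theorem 1.1 and Proposition 1.3]. For a real analytic manifold $Y$ and a closed subanalytic isotropic $\Lambda\subset S^*Y$,
$$\operatorname{Perf}\mathcal W(T^*Y,\Lambda)^{op}\simeq\operatorname{Sh}_\Lambda(Y)^c.$$
Cotangent fibres go to corepresentatives of stalks, and linking discs to corepresentatives of microstalks. Stop removal corresponds to the left adjoint of inclusion. Pushforward along an open embedding of base manifolds corresponds to the left adjoint of restriction.

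In (G3), the orientation data are those of the fibre polarization. A spin structure on $Y$ identifies them with the standard data. Changing this spin structure by $\epsilon\in H^1(Y;\mathbb Z/2)$ changes the identification by tensoring branes with the sign local system $\epsilon$. On a cotangent fibre, this multiplies a chord of homotopy class $g$ by $(-1)^{\epsilon(g)}$.

## 3. The algebra of one ray

Fix $a$ and drop it from the notation. Choose $w\in M$ with $\langle w,v\rangle=1$ and put $x=z^w$. The toric chart of the ray is $\operatorname{Spec}B[x]$. Let $V=V_a$ be the open part of $X^\vee_{\mathfrak s}$ lying over it. The $V_a$ cover $X^\vee_{\mathfrak s}$, and any two meet in $\operatorname{Spec}\mathbb Z[M]$.

### Charts

Put $x_l=x/(f_1\cdots f_{l-1})$. The blow-up of $\operatorname{Spec}B[x_l]$ in the ideal $(x_l,f_l)$ has two charts,
$$V^l=\operatorname{Spec}B[x_l,y_l]/(x_ly_l-f_l)\qquad\text{and}\qquad \operatorname{Spec}B[x_{l+1}],$$
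glued by $y_l=x_{l+1}^{-1}$. The strict transform of the boundary is $\{x_{l+1}=0\}$, which misses $V^l$. Hence $V=V^1\cup\dots\cup V^m$, and
$$V^l\cap(V^{l+1}\cup\dots\cup V^m)=V^l\cap V^{l+1}=\operatorname{Spec}B[x_{l+1}^{\pm1}].\tag{1}$$
Since $\chi_l$ is primitive, $V^l\cong\operatorname{Spec}\mathbb Z[x_l,y_l,(x_ly_l-1)^{-1}]\times\mathbb G_m^{n-2}$. So $X^\vee_{\mathfrak s}$ is smooth over $\mathbb Z$.

Define a Cartier divisor $E_j$ by the following equation on $V^l$: it is $1$ if $l<j$, it is $x_j$ if $l=j$, and it is $f_j$ if $l>j$. These equations agree up to units on overlaps. From the charts we read off:

- $f_j$ vanishes on $E_j$;
- $\operatorname{div}x=E_1+\dots+E_m$, with complement $\operatorname{Spec}B[x^{\pm1}]$;
- $E_j\setminus\bigcup_{k>j}E_k=E_j\cap V^j$, which is affine.

Extend $E_j$ and $f_j$ periodically to all $j\in\mathbb Z$. Define divisors $\Delta_j$ by $\Delta_0=0$ and $\Delta_j-\Delta_{j-1}=E_j$.

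### A category of chains

Let $\widetilde{\mathcal C}$ be the category whose objects are chains
$$\cdots\to A_{j-1}\to A_j\to\cdots\quad\text{in } D(B),$$
together with objects $A'_j\in D(B/f_j)$ and isomorphisms $\operatorname{cone}(A_{j-1}\to A_j)\cong A_j'$ in $D(B)$. Let $\mathcal C_a$ be the category of such objects equipped with an isomorphism to their translate by $m$. For these, write $x$ for the composite $A_0\to A_m\cong A_0$.

Define $\Phi:\operatorname{QCoh}(V)\to\mathcal C_a$ by
$$A_j=R\Gamma(V,\mathcal F(\Delta_j)),\qquad A'_j=R\Gamma(E_j,\mathcal F(\Delta_j)|_{E_j}).$$
The periodicity comes from multiplication by $x$, which is an isomorphism $\mathcal O(\Delta_{j+m})\to\mathcal O(\Delta_j)$.

**Proposition 1.** *The functor $\Phi$ is an equivalence. It identifies restriction to $\operatorname{Spec}B[x^{\pm1}]$ with $A\mapsto A_0[x^{-1}]$.*

*Proof.* The second assertion is immediate, and $\Phi$ preserves colimits. We show that it matches compact generators.

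*Step 1: cohomology of line bundles.* Give $B$ weight $0$ and $x$ weight $1$. For $\Delta=\sum_{j=1}^m d_jE_j$, put $h_l=f_1^{-d_1}\cdots f_l^{-d_l}$.

On $V^l$, the sheaf $\mathcal O(\Delta)$ is generated by $h_{l-1}x_l^{-d_l}$. Its weight-zero sections there are $h_{l-1}B$ if $d_l\ge0$, and $h_lB$ if $d_l\le0$. On $V^l\cap V^{l+1}$ they are $h_lB$.

By (1) and Mayer–Vietoris, cohomology is computed by the complex
$$\bigoplus_{l=1}^m\Gamma(V^l,\mathcal O(\Delta))\to\bigoplus_{l=1}^{m-1}\Gamma(V^l\cap V^{l+1},\mathcal O(\Delta)).$$
If all $d_j\ge0$, restriction from $V^{l+1}$ to the overlap is an isomorphism in weight zero. If all $d_j\le0$, restriction from $V^l$ is. The weight-zero cohomology is therefore $B$ in the first case and $h_mB$ in the second, in degree zero.

Let $G^k\in\widetilde{\mathcal C}$ be the weight-zero part of $\Phi(\mathcal O(-\Delta_k))$. We have shown that
$$G^k_j=B\quad(j\ge k),\qquad G^k_j=f_{j+1}\cdots f_kB\quad(j\le k),$$
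with the inclusions as arrows. The periodicity carries each weight space isomorphically to the next. So $\Phi(\mathcal O(-\Delta_k))$ is the sum of all translates of $G^k$ by multiples of $m$, and
$$\operatorname{Hom}_{\mathcal C_a}(\Phi(\mathcal O(-\Delta_k)),A)=\operatorname{Hom}_{\widetilde{\mathcal C}}(G^k,A).$$

*Step 2: this complex is $A_k$.* The data on the edge $(j-1,j)$ are equivalent to a triple consisting of $A_j$, $A'_j$ and a $B$-linear map $A_j\to A'_j$, whose fibre is $A_{j-1}$.

For $j>k$, the triple of $G^k$ is $B\to0$, which corepresents $A_{j-1}$. For $j\le k$, it is $B\to B/f_j$, which corepresents $A_j\times_{A'_j}A'_j=A_j$.

Now $\operatorname{Hom}(G^k,A)$ is the limit of the zigzag formed by the morphism complexes on edges and on vertices. By the preceding paragraph, the map from each edge to its endpoint nearer to $k$ is an isomorphism. So the limit is $A_k$, by evaluation at $1\in G_k^k$.

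It follows that the objects $\Phi(\mathcal O(-\Delta_k))$ are compact generators of $\mathcal C_a$. It also follows that $\Phi$ is an isomorphism on $\operatorname{Hom}(\mathcal O(-\Delta_k),\mathcal F)$ for every $\mathcal F$.

*Step 3: the $\mathcal O(-\Delta_k)$ generate.* Suppose $\Phi(\mathcal F)=0$. We show that $\mathcal F|_{E_j}=0$ by descending induction on $j\in\{1,\dots,m\}$.

Assume this for all larger indices. Then $\mathcal F$ is the pushforward of its restriction to $V\setminus\bigcup_{k>j}E_k$. So $\mathcal F(\Delta_j)|_{E_j}$ is pushed forward from the affine scheme $E_j\cap V^j$. Its global sections $A'_j$ vanish, so it is zero.

At the end of the induction, $\mathcal F$ is pushed forward from $\operatorname{Spec}B[x^{\pm1}]$. Since $A_0=0$, we get $\mathcal F=0$.

Thus $\Phi$ preserves colimits and maps a set of compact generators fully faithfully onto a set of compact generators. It is an equivalence. ∎

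## 4. Sheaves on the torus

Put $\Lambda_a=\bigcup_j\Lambda_{a,j}$ and
$$\mathcal S=\operatorname{Sh}_\Lambda(T),\qquad\mathcal S_a=\operatorname{Sh}_{\Lambda_a}(T),\qquad\mathcal S_\varnothing=\operatorname{Loc}(T).$$
Let $z^g$ act on local systems by transport along the loop $-g$. This identifies $\operatorname{Loc}(T)=D(\mathbb Z[M])$ and $\operatorname{Loc}(S_{a,j})=D(B_a)$.

Fix $a$. The vector $w$ gives a splitting $T=S\times\mathbb R/\mathbb Z$, with second coordinate $u=\langle\,\cdot\,,v_a\rangle$. Let $q:S\times\mathbb R\to T$ be the covering, and put $\tau_{j+m}=\tau_j-1$. Microlocalization along $\Lambda_{a,j}$ is the functor
$$\mu_{a,j}:\mathcal S\to D(B_a),\qquad \mu_{a,j}F=(R\Gamma_{\{u\ge\tau_j\}}q^{-1}F)|_{u=\tau_j}.$$
Its stalks are the microstalks, up to shift. So it preserves limits and colimits, and it vanishes exactly when the microsupport misses $\Lambda_{a,j}$ [GPS2, §4].

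**Lemma 2.** *The left adjoint of $\mu_{a,j}$ is $\ell_{a,j}(L)=q_!(L\boxtimes\mathbb Z_{[\tau_j,\tau_{j-1})})$. In particular, it takes values in $\mathcal S_a$.*

*Proof.* At both ends of the half-open interval the microsupport points along $+du$. So the displayed sheaf lies in $\mathcal S_a$.

For $F\in\mathcal S$, put $G=\mathcal Hom(L\boxtimes\mathbb Z_{\mathbb R},q^{-1}F)$. Locally $G$ is a limit of shifts of $q^{-1}F$. Hence its microsupport lies in that of $q^{-1}F$, and $\mu_{a,j}G=\mathcal Hom(L,\mu_{a,j}F)$. By adjunction,
$$\operatorname{Hom}(\ell_{a,j}L,F)=\operatorname{fib}\big(R\Gamma(\{u<\tau_{j-1}\},G)\to R\Gamma(\{u<\tau_j\},G)\big).$$

The function $u$ is proper, and $du$ avoids the microsupport of $G$ where $\tau_j<u<\tau_{j-1}$. By the microlocal Morse lemma [KS, §5.4], we may replace $\{u<\tau_{j-1}\}$ by $\{u\le\tau_j\}$. The fibre becomes $R\Gamma(S,\mu_{a,j}G)=\operatorname{Hom}(L,\mu_{a,j}F)$. ∎

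Let $L_a$ and $L_\varnothing$ be the left adjoints of the inclusions of $\mathcal S_a$ and $\mathcal S_\varnothing$ in $\mathcal S$.

**Lemma 3.** *The functors $L_a$ give an equivalence $\mathcal S\simeq\mathcal S_1\times_{\mathcal S_\varnothing}\cdots\times_{\mathcal S_\varnothing}\mathcal S_s$. Moreover $\mu_{a,j}\cong\mu_{a,j}L_a$.*

*Proof.* Let $\mathcal K_a$ be the localizing subcategory generated by the images of the $\ell_{a,j}$. Let $\Gamma_a$ be the right adjoint of its inclusion. The right orthogonal of $\mathcal K_a$ is $\bigcap_j\ker\mu_{a,j}$. By Lemma 2, this contains $\mathcal K_b$ for every $b\ne a$. So the $\mathcal K_a$ are mutually orthogonal, and
$$L_aF=\operatorname{cone}\Big(\bigoplus_{b\ne a}\Gamma_bF\to F\Big),\qquad L_\varnothing F=\operatorname{cone}\Big(\bigoplus_b\Gamma_bF\to F\Big).$$
This proves the second assertion.

The right adjoint of $(L_a)_a$ sends a compatible tuple $(F_a,F_\varnothing)$ to $F_1\times_{F_\varnothing}\cdots\times_{F_\varnothing}F_s$. The unit at $F$ is an isomorphism, because its source and target both have fibre $\bigoplus_a\Gamma_aF$ over $L_\varnothing F$.

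For a tuple, the map from the fibre product to $F_a$ has fibre $\bigoplus_{b\ne a}\Gamma_bF_b$, which $L_a$ kills. So the counit is an isomorphism too. ∎

An object of $\mathcal S_a$ is locally constant along $S$. Let $A_j\in D(B_a)$ be its value on the strip $\tau_{j+1}<u<\tau_j$. The microsupport condition says that generization from $u=\tau_j$ towards larger $u$ is invertible. Thus $\mathcal S_a$ is the category of $m$-periodic chains $A_{j-1}\to A_j$ in $D(B_a)$.

Local systems are the chains with invertible arrows, and on them $x$ is the monodromy $z^w$. In these terms,
$$\mu_{a,j}A=\operatorname{fib}(A_{j-1}\to A_j),\qquad L_\varnothing A=A_0[x^{-1}].\tag{2}$$

**Proposition 4.** *Form the fibre product*
$$\mathcal C=\mathcal S\times_{\prod_{a,j}D(B_a)}\prod_{a,j}D(B_a/f_{a,j})$$
*using the $\mu_{a,j}$ and restriction of scalars. Then $\mathcal C\simeq\operatorname{QCoh}(X^\vee_{\mathfrak s})$.*

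*Proof.* By Lemma 3 and (2), $\mathcal C$ is the fibre product of the categories $\mathcal C_a$ over $D(\mathbb Z[M])$. Here we absorb the shift between fibre and cone into $A'_j$.

By Proposition 1, this is the fibre product of the $\operatorname{QCoh}(V_a)$ along restriction to $\operatorname{Spec}\mathbb Z[M]$. By Zariski descent, it is $\operatorname{QCoh}(X^\vee_{\mathfrak s})$. ∎

## 5. Proof of Theorem B

We identify the two neck functors in (G1), including their signs. Fix $i=(a,j)$, and write $S,H,\chi,B$ for $S_i,H_i,\chi_i,B_a$. Let $I$ be an open interval. Give $T$, $S$ and $S\times I$ their translation-invariant spin structures.

Let $\phi$ be a fibre of $T^*S$ and put $\mathcal R=HW^*(\phi,\phi)$. By (G2), $\mathcal R$ is the endomorphism ring of a fibre of $T^*(S\times I)$. So (G3) gives an isomorphism $\rho:\mathcal R\to B$. We use $\rho$ to identify $\operatorname{Perf}\mathcal W(T^*S)^{op}$ with $\operatorname{Perf}B$.

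We use the following rigidity statement. A functor out of $\operatorname{Perf}B$ is an object $Y$ together with an algebra map $B\to\operatorname{End}Y$. Since $B$ lies in degree zero, this map factors uniquely through $\tau_{\le0}\operatorname{End}Y$. So if $\operatorname{End}Y$ has no negative cohomology, the functor is determined by $Y$ and the ring map $B\to H^0\operatorname{End}Y$.

**Lemma 5.** *The neck functor $\operatorname{Perf}B\to\mathcal S^c$ is $\ell_i$, up to shift.*

*Proof.* By (G1) and (G3), the functor sends $B$ to a shift of $\ell_iB$. By Lemma 2 and (2), $\operatorname{End}(\ell_iB)=\mu_i\ell_iB$ is $B$ if $m_a>1$, and $B\oplus B[-1]$ if $m_a=1$. So the functor is determined by a ring map $\rho':\mathcal R\to H^0\operatorname{End}(\ell_iB)=B$. We must show $\rho'=\rho$.

Regard $S\times I$ as a neighbourhood of $S$ in $T$, and consider the left adjoints
$$\operatorname{Sh}_\Lambda(T)\to\operatorname{Sh}_{\Lambda_i}(T)\leftarrow\operatorname{Sh}_{\Lambda_i}(S\times I).$$
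Their right adjoints commute with $\mu_i$. So they commute with $\ell_i$, and they induce the identity on $H^0\operatorname{End}(\ell_iB)=B$. By the naturality in (G3), we may therefore compute $\rho'$ in
$$(T^*(S\times I),\Lambda_i)=T^*S\times(T^*I,\mathrm{pt}).$$

In this model the neck functor is the product with the linking arc $\delta\subset T^*I$. Choose a fibre $\phi'$ of $T^*I$ on the side of the stop where $HW^*(\phi',\delta)$ has rank one, and let $e$ be a generator. By (G2), the morphism $1\otimes e$ from $\phi\times\phi'$ to $\phi\times\delta$ is nonzero, and
$$(r\otimes1)\circ(1\otimes e)=(1\otimes e)\circ(r\otimes1)\qquad\text{for } r\in\mathcal R.$$

On the sheaf side, $\operatorname{Sh}_{\Lambda_i}(S\times I)$ is the $B$-linear category of arrows in $D(B)$. The morphism space in question is free of rank one over $B$. The two sides of the equation are the multiples of $1\otimes e$ by $\rho'(r)$ and by $\rho(r)$. As $B$ is a domain, $\rho'=\rho$. ∎

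**Lemma 6.** *There is an equivalence $\operatorname{Perf}\mathcal W(T^*H)^{op}\simeq\operatorname{Perf}(B/(1+z^\chi))$ under which the neck functor is extension of scalars.*

*Proof.* Choose a spin structure on $H$, and first use its restriction on the collar. By (G3) for the inclusion of the collar, the neck functor is then induced by
$$B=\mathbb Z[\pi_1S]\to\mathbb Z[\pi_1H]=B/(z^\chi-1).\tag{3}$$
The restricted spin structure differs from the translation-invariant one by a class $\epsilon$. We have $\epsilon(\chi)=1$, because the translation-invariant spin structure on a circle does not extend over the disc. In our identification, (3) must therefore be precomposed with the automorphism $\alpha$ that multiplies chords of class $g$ by $(-1)^{\epsilon(g)}$.

It remains to compare monomials with chord classes. The ring $\mathcal R$ is graded by $\pi_1S$. Each graded piece is $\mathbb Z$, since a flat metric has exactly one chord in each class. In a domain graded by a lattice, all units are homogeneous. So each $z^g$ is homogeneous, and $g\mapsto\deg z^g$ is an automorphism of $\pi_1S$.

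The neck functor respects chord classes, and (3) sends $z^\chi$ to $1$. Hence $\deg z^\chi$ lies in $\ker(\pi_1S\to\pi_1H)=\mathbb Z\chi$. Being primitive, it equals $\pm\chi$. Thus $\alpha(z^\chi)=-z^\chi$.

The composite of $\alpha$ with (3) is therefore surjective with kernel $(1+z^\chi)$. The rigidity statement finishes the proof. ∎

Now take opposite categories and ind-completions in (G1). A pushout of presentable categories is the fibre product along the right adjoints. By Lemmas 5 and 6, these right adjoints are the $\mu_i$ and restriction of scalars, up to shifts that do not affect the fibre product. Proposition 4 gives
$$\operatorname{Ind}\big(\operatorname{Perf}\mathcal W(X_{\mathfrak s})^{op}\big)\simeq\mathcal C\simeq\operatorname{QCoh}(X^\vee_{\mathfrak s}).$$
Passing to compact objects and dualizing perfect complexes proves Theorem B over $\mathbb Z$.

For general $R$, the complexes defining $\mathcal W(X_{\mathfrak s})$ are free over $\mathbb Z$, and $\mathcal W(X_{\mathfrak s};R)=\mathcal W(X_{\mathfrak s})\otimes R$. On the other side, a compact generator $\mathcal G$ on $X^\vee_{\mathfrak s}$ pulls back to a compact generator on $X^\vee_{\mathfrak s,R}$. By flatness, the endomorphism algebra of the pullback is $\operatorname{End}(\mathcal G)\otimes^LR$. So the equivalence base-changes to $R$. ∎

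## 6. Proof of Theorem A

Put $r=n-2$, $G=(\mathbb C^*)^r$ and $K=(S^1)^r$. All $G$-orbits in $P$ have the same dimension, so they are closed. By Luna's slice theorem, $\pi:P\to U=P/G$ is a principal bundle over a smooth affine surface. It is given by line bundles $\mathcal L_1,\dots,\mathcal L_r$.

### The quotient surface

**Lemma 7.** *A principal $G$-bundle $P$ over a smooth affine surface $U$ is log Calabi–Yau if and only if $U$ is. In that case $\Omega_P=\pi^*\Omega_U\wedge d\log w_1\wedge\dots\wedge d\log w_r$, where the $w_k$ are local fibre coordinates.*

*Proof.* Take a normal crossings compactification $(\overline U,D)$ and extend the $\mathcal L_k$ to it. The fibre product of the bundles $\mathbb P(\mathcal O\oplus\mathcal L_k)$ compactifies $P$. Its log canonical bundle is the pullback of $K_{\overline U}+D$. This proves "if" and the formula.

Conversely, suppose $P$ is log Calabi–Yau, and take $D$ with simple normal crossings. Logarithmic pluricanonical forms do not depend on the compactification. So $K_{\overline U}+D$ has Kodaira dimension zero, and it is linearly equivalent to an effective divisor $E$ supported on $D$.

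Run the log minimal model program for this surface pair [KM]. Every contracted curve lies in $E$, so $U$ is unchanged. By abundance for surfaces, we reach a dlt pair $(\overline U',D')$ with $E'=0$, that is, $K_{\overline U'}+D'\sim0$. The complement of the affine open set $U$ has pure codimension one, so it equals $D'$.

Along $D'$, a dlt surface pair is locally either simple normal crossings, or the quotient of $(\mathbb C^2,\text{axis})$ by a cyclic group acting freely off the origin. In the second case the order of the group is the Cartier index of $K_{\overline U'}+D'$, which is $1$. So $(\overline U',D')$ is a log Calabi–Yau compactification of $U$. ∎

### The mirror

By (S), $U$ has the homotopy type of $T^2$ with one disc attached along $\gamma_a$ for each $i=(a,j)$.

The Lagrangian torus $T^2$ has self-intersection zero in a log Calabi–Yau compactification $\overline U$. This surface is rational, and its boundary supports an ample divisor [V, proof of Theorem 2.1]. The torus is disjoint from that divisor. By the Hodge index theorem, $[T^2]=0$ in $H_2(\overline U)$.

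The $\mathcal L_k$ extend to $\overline U$, so the Chern class of $P$ in $H^2(U;\mathbb Z^r)$ vanishes on $T^2$. It is therefore represented by a cellular cochain that is zero on $T^2$ and has some value $c_i\in\mathbb Z^r$ on the $i$-th disc. Define a handle datum $\mathfrak s(P)$ in $\mathbb Z^2\oplus\mathbb Z^r$ with
$$\text{rays }(v_a,0),\qquad\chi_{a,j}=(\gamma_a,c_{a,j}),$$
and put $P^\vee=X^\vee_{\mathfrak s(P)}$.

Concretely, take a smooth projective toric surface whose fan contains the $v_a$, and multiply it by $\operatorname{Spec}\mathbb Z[t_1^{\pm1},\dots,t_r^{\pm1}]$. Successively blow up the boundary sections
$$z^{\gamma_a}=-t^{-c_{a,j}},$$
and delete the strict transform of the boundary. Thus $P^\vee$ is smooth and quasi-projective. It is a family of surfaces over $\mathbb G_m^r$ whose fibre at $t=1$ is the scheme $U^\vee$ of [V].

By Theorem B, it remains to show that $\widehat P$ is graded deformation equivalent to $X_{\mathfrak s(P)}$.

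### Free actions on Liouville manifolds

Let $K$ act freely on a finite-type complete Liouville manifold $(\widetilde X,\widetilde\lambda)$, preserving $\widetilde\lambda$. Define $p:\widetilde X\to\mathbb R^r$ by $\langle p,\xi\rangle=\widetilde\lambda(\xi)$ for $\xi\in\operatorname{Lie}K$. Invariance gives
$$\iota_\xi d\widetilde\lambda=-d\langle p,\xi\rangle,\qquad\widetilde Z(p)=p,\tag{4}$$
where $\widetilde Z$ is the Liouville field.

The set $Q=p^{-1}(0)$ is a principal $K$-bundle over a Liouville manifold $X=Q/K$, the *reduction*. By (4), the core of $\widetilde X$ is the preimage in $Q$ of the core of $X$. Along $Q$, the tangent bundle of $\widetilde X$ is the sum of the pullback of $TX$ and the trivial bundle $\operatorname{Lie}K\otimes\mathbb C$. So a grading of $X$ lifts to one of $\widetilde X$.

**Lemma 8.** *Suppose the reductions of two such manifolds are related by a graded deformation equivalence that identifies their principal bundles. Then the two manifolds, with the lifted gradings, are graded deformation equivalent.*

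*Proof.* Let $Q\to W$ be a principal $K$-bundle over a Liouville domain $(W,\lambda)$. Call a $K$-invariant one-form $\widetilde\lambda$ near $Q\times0\subset Q\times\mathbb R^r_p$ *admissible for $\lambda$* if

- $\widetilde\lambda(\xi)=\langle p,\xi\rangle$ for all $\xi\in\operatorname{Lie}K$, and
- its restriction to $Q\times0$ is the pullback of $\lambda$.

Admissible forms make up a convex set. It contains $\lambda+\langle p,\theta\rangle$ for any connection $\theta$.

By the first identity in (4), an admissible form has nondegenerate differential along $Q\times0$. By the second, its Liouville field points outward along $|p|=\varepsilon$. The field is also tangent to $Q\times0$, where it projects to the Liouville field of $W$. So, after rounding corners, $Q\times\{|p|\le\varepsilon\}$ is a Liouville domain for small $\varepsilon$. One $\varepsilon$ works for any compact family of admissible forms.

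For $\widetilde X$ as above, $p$ is an invariant submersion. So a neighbourhood of $Q|_W$, for a large domain $W\subset X$, has this form, and $\widetilde\lambda$ is admissible. The neighbourhood contains the core, so its completion is $\widetilde X$.

Let $\lambda_t$ be the given deformation between the reductions. Join the first admissible form linearly to $\lambda_0+\langle p,\theta\rangle$. Then follow $\lambda_t+\langle p,\theta\rangle$, and finally join linearly to the second admissible form. The lifted gradings vary continuously along this path. ∎

### The reduction of $\widehat P$

Embed $P$ equivariantly as a closed subvariety of a diagonal representation of $G$, and put $\varphi=|z|^2$. Then $\widehat P$ is the completion of a large sublevel set of $\varphi$, with the $K$-invariant form $-d^c\varphi$.

On each $G$-orbit, $\varphi$ is a proper and strictly convex function on $G/K=\mathbb R^r$. So $Q$ is the set of fibrewise minima of $\varphi$, and $Q\to U$ is the principal $K$-bundle underlying $P$. The minimum value $\psi:U\to\mathbb R$ is smooth, exhausting and semialgebraic.

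The function $\varphi-\pi^*\psi$ is nonnegative and vanishes on $Q$. Hence $d\varphi=\pi^*d\psi$ at points of $Q$, and the reduced Liouville form is $-d^c\psi$. The function $\psi$ is strictly plurisubharmonic, because the orthogonal complement of a $G$-orbit at a point of $Q$ is a complex subspace of $TQ$ mapping isomorphically to $TU$.

Let $\psi_0$ be the squared norm for a closed embedding of $U$, and put $\psi_t=(1-t)\psi_0+t\psi$. The points that are critical for some $\psi_t$ with $t\in[0,1]$ form a semialgebraic set. If this set were unbounded, the curve selection lemma would give a semialgebraic arc in it tending to infinity. Along that arc both $\psi_0$ and $\psi$ eventually have positive derivative, which is impossible at a critical point of $\psi_t$.

So for large $C$ the sets $\{\psi_t\le C\}$ form a family of Liouville domains. The reduction of $\widehat P$ is thus deformation equivalent to $\widehat U$. By the formula in Lemma 7, the grading of $\widehat P$ is the lifted one.

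### The handlebody has the same reduction

Write $X_{\mathfrak s(U)}=X_0\cup\bigcup_iT^*\mathbb D_i$. We represent the bundle $Q$ on it as follows. Over $X_0$ and the necks it is trivial. Over $T^*\mathbb D_i$ it is pulled back from a bundle $H_i\to\mathbb D_i$, trivialized on the collar, with relative Chern class $c_i$.

Choose a connection $\theta$ that is trivial over $X_0$ and the necks, and is pulled back from $H_i$ over $T^*\mathbb D_i$. Then
$$\big(Q\times\mathbb R^r,\ \lambda+\langle p,\theta\rangle\big)=(X_0\times T^*K)\cup\bigcup_iT^*H_i .$$

The first piece is the sector of $T^*(T^2\times K)$ stopped at the conormals of the tori $S_i\times K$. Each $H_i$ is a copy of $\mathbb D^2\times T^r$ with meridian $(\gamma_a,\pm c_i)$. The sign is a convention independent of $i$, and inverting $K$ changes it.

This manifold is therefore $X_{\mathfrak s(P)}$. Its reduction is $X_{\mathfrak s(U)}$, its principal bundle is $Q$, and its grading is the lifted one.

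By (S) and Lemma 8, $\widehat P$ is graded deformation equivalent to $X_{\mathfrak s(P)}$. Theorem B now gives the equivalence in Theorem A. If $R$ is regular Noetherian, then so is $P^\vee_R$, and $\operatorname{Perf}(P^\vee_R)=D^b\operatorname{Coh}(P^\vee_R)$. ∎

## 7. Two examples

**The complement of a cubic cone.** Let $P=\mathbb C^3\setminus\{x^3+y^3+z^3=0\}$, with the scaling action. Then $U$ is the complement of a smooth cubic in $\mathbb P^2$. The Chern class of $P$ generates the torsion subgroup $\mathbb Z/3$ of $H^2(U;\mathbb Z)$.

By [V], the rays are $(7,1)$, $(-41,-5)$ and $(1,-2)$, each of multiplicity one. The corresponding $\gamma_a$ are $(-1,7)$, $(5,-41)$ and $(2,1)$. The cochain $c_a=\frac13\langle\gamma_a,(1,1)\rangle$ equals $(2,-12,1)$ and has order exactly three in cohomology. Up to $t\mapsto t^{-1}$, the mirror threefold is therefore obtained from the three centres
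$$1+z_1^{-1}z_2^7t^2=0,\qquad1+z_1^5z_2^{-41}t^{-12}=0,\qquad1+z_1^2z_2t=0.$$

**The full family of Looijenga interiors.** Suppose the boundary $D$ of $U$ is nodal. The cokernel of $\operatorname{Pic}\overline U=H^2(\overline U)\to H^2(U)$ embeds in $H^3(\overline U,U)\cong H_1(D)=\mathbb Z$. It also surjects onto $H^2(T^2)=\mathbb Z$. So every class vanishing on $T^2$ is algebraic, and every choice of the $c_i$ comes from some $P$.

Take $r=\sum_a m_a$ and let the $c_i$ be the standard basis of $\mathbb Z^r$. The line bundles defining $P$ then generate $\operatorname{Pic}U$. Its mirror is the total space of the family in which all blow-up points move independently. The complex fibres include every Looijenga interior with the given fan and multiplicities, in particular $U$ itself.
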